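\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Spectra of Fourier multipliers]
{Spectra of Fourier multipliers of weighted weak type $(1,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

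\begin{abstract}
We prove Wiener's lemma for Fourier multipliers which are of weak type $(1,1)$ with respect to $A_1$ weights: on every $L^p(w)$, $1<p<\infty$, $w\in A_p$, the spectrum is the essential range of the symbol. Neither homogeneity nor continuity is assumed. We also show that the $L^p$ spectrum of a singular integral of convolution type is independent of $p$ under the $L^r$-H\"ormander condition for any $r>1$, and that this is false for $r=1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $m\in L^\infty(\R^n)$ and let $T_m$ be the operator on $L^2(\R^n)$ given by $\widehat{T_mf}=m\hat f$, where
$$\hat f(\xi)=\int_{\R^n}f(x)\overline{e_\xi(x)}\,dx,\qquad e_\xi(x)=e^{2\pi i x\cdot\xi}.$$
Let $1<p<\infty$, let $w$ be a weight in the Muckenhoupt class $A_p$, and write $\|\cdot\|_{p,w}$ for the norm of $L^p(w)$. We denote by $M^p(w)$ the algebra of those $m$ for which $T_m$ extends from $L^2\cap L^p(w)$ to a bounded operator on $L^p(w)$. The norm of this operator is $\|m\|_{M^p(w)}$ and its spectrum is $\sigma_{p,w}(m)$. The weight is omitted when $w=1$.

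By the Plancherel theorem, $\sigma_2(m)$ is the essential range $\mathscr R(m)$ of $m$. The spectrum $\sigma_{p,w}(m)$ is called \emph{natural} if it also equals $\mathscr R(m)$. Then the convolution equation $T_mf-zf=g$ is uniquely solvable in $L^p(w)$ whenever it is so in $L^2$. Boundedness on all the $L^p$ spaces does not guarantee this, as Igari \cite{I} showed by extending the Wiener--Pitt phenomenon.

\begin{theorema}
Let $1<p<\infty$, $p\neq2$. There is a finite measure $\mu$ on $\R^n$ such that $\inf|\hat\mu|>0$ and $1/\hat\mu\notin M^p$.
\end{theorema}

Zafran \cite{Z} found multipliers with non-natural spectrum which are continuous and vanish at infinity. Nikolski \cite{N2} found examples on $L^2(w)$ of the circle with $w\in A_2$. It is an open problem to decide which multipliers have natural spectrum; see \cite[Section 1]{NV}, and the rest of that paper for a class of weights on the circle for which they all do. Special singular measures are treated in \cite{Sar, GHR}. For singular integrals, the theory goes back to Calder\'on and Zygmund \cite{CZ}, and we have the following results of H\"ormander \cite{H} and Sato \cite{Sa}, respectively.

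\begin{theoremb}
Let $m$ be continuous and without zeros on $\R^n\setminus\{0\}$.
\begin{enumerate}
\item If $m$ is homogeneous of degree $0$ and lies in $M^p$ for all $p\in(1,\infty)$, then so does $1/m$.
\item If $m(2\xi)=m(\xi)$ and $m$ lies in $M^p(w)$ for all $p\in(1,\infty)$ and $w\in A_p$, then so does $1/m$.
\end{enumerate}
\end{theoremb}

The proofs approximate $m$ uniformly by smooth symbols, and they depend on both the continuity and the invariance under dilations. A general singular integral has neither property. What it often has is an endpoint estimate
\begin{equation}\label{weak}
\sup_{\lambda>0}\lambda\, w(\{x:|T_mf(x)|>\lambda\})\leq A\|f\|_{1,w}
\end{equation}
for bounded $f$ with compact support. We say that $T_m$ is of \emph{weighted weak type $(1,1)$} if \eqref{weak} holds for all $w\in A_1$ with $A=\Gamma([w]_{A_1})$, where $\Gamma$ is a non-decreasing function. Examples are the Calder\'on--Zygmund operators of convolution type with standard kernels, the rough singular integrals with bounded angular part and the Bochner--Riesz operator of critical index (see \cite{GR, FS, LPRR}).

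For rougher operators \eqref{weak} is known for a part of $A_1$. Suppose that $T_mf=K*f$ off the support of $f$, with $K$ locally integrable in $\R^n\setminus\{0\}$. The $L^r$-H\"ormander condition is
\begin{equation}\label{Hr}
\sup_{R>0}\sup_{|y|\leq R}\sum_{j=1}^\infty(2^jR)^{n/r'}
\left(\int_{2^jR<|x|\leq2^{j+1}R}|K(x-y)-K(x)|^r\,dx\right)^{1/r}<\infty;
\end{equation}
for $r=1$ it is the classical condition of \cite{H}. A $(1,s)$ sparse bound is an estimate
\begin{equation}\label{sparse}
\left|\int T_mf\cdot g\,dx\right|\leq C\sup_{\mathscr Q}\sum_{Q\in\mathscr Q}
\left(\int_Q|f|\,dx\right)\left(\frac1{|Q|}\int_Q|g|^s\,dx\right)^{1/s}
\end{equation}
for bounded $f,g$ with compact support. Here $\mathscr Q$ runs over the families of cubes which have pairwise disjoint subsets of a fixed positive relative measure. For the next result see \cite{RRT, W} and \cite{FN}, respectively.

\begin{theoremc}
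Let $m\in L^\infty(\R^n)$ and $1<s<\infty$. Suppose that \eqref{Hr} holds with $r=s'$, or that \eqref{sparse} holds. Then \eqref{weak} is valid whenever $w^s\in A_1$, and $A$ stays bounded when $[w^s]_{A_1}$ does.
\end{theoremc}

The purpose of this paper is to show that the endpoint estimate alone solves the spectral problem. If $T_m$ is of weighted weak type $(1,1)$, we prove that
$$\sigma_{p,w}(m)=\mathscr R(m)\qquad\text{for all $p\in(1,\infty)$ and all $w\in A_p$}$$
(Theorem \ref{main}). Moreover, the norm of $1/m$ can be estimated from a lower bound for $|m|$ and upper bounds for $T_m$; in the Wiener algebra there is no such estimate in general (see \cite{N1}). On unweighted $L^p$ a small part of $A_1$ suffices (Theorem \ref{main2}). Consequently all the operators of Theorem C have natural spectrum on every $L^p$ (Corollary \ref{hormander}). We also obtain reverse inequalities for square functions with no dilation structure (Theorem \ref{LP}).

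The weights cannot be omitted from the hypothesis. In Section 5 we construct a kernel with $|K(x)|\leq|x|^{-n}$ which satisfies \eqref{Hr} for $r=1$ and whose spectrum is not natural for any $p\neq2$. Nor can translation invariance be omitted: by a theorem of Tchamitchian \cite{T}, a Calder\'on--Zygmund operator of non-convolution type may be invertible on $L^2$ and not on $L^p$.

The main new step is a structure theorem for the symbol (Theorem \ref{structure}). At each scale $r$, the number of $r$-separated balls of radius $r$ on which $m$ oscillates by more than $\delta$ is at most $\exp(C\delta^{-2})$. In particular, $m$ is continuous off a countable set. The closest earlier results that we know are the necessary conditions for sparse bounds of Beltran, Roos and Seeger \cite{BRS}, which take the form of $L^p$-$L^q$ estimates for single-scale pieces of the operator.

In Section 2 we prove a Wiener--L\'evy theorem for symbols having this finiteness property. As in \cite{H, Sa}, interpolation converts smallness in $L^\infty$ into smallness in the multiplier norm. The localization is done by iterated Littlewood--Paley decompositions, in the manner of Sj\"ogren and Sj\"olin \cite{SS}. The structure theorem is proved in Section 3 and the main results are deduced in Section 4. Section 6 contains the proof of a probabilistic lemma.

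\section{Invertibility of Fourier multipliers of finite width}

We use three standard facts about weights (see \cite{GR}, and also \cite{K} for the first).

\begin{enumerate}
\item[(I)] If $\psi\in C_c^\infty(\R^n\setminus\{0\})$ and $w\in A_2$, then
$$\sum_{k\in\Z}\|T_{\psi(2^{-k}\cdot)}f\|_{2,w}^2\leq C\|f\|_{2,w}^2,$$
and $C$ stays bounded when $[w]_{A_2}$ does.
\item[(II)] (Extrapolation.) Let a sublinear operator be bounded on $L^2(w)$ for all $w\in A_2$, or of weak type $(1,1)$ for all $w\in A_1$, with norm at most a non-decreasing function of the characteristic of $w$. Then it is bounded on $L^p(w)$ for all $p\in(1,\infty)$, $w\in A_p$. The bound depends only on that function, $n$, $p$ and an upper bound for $[w]_{A_p}$.
\item[(III)] If $w\in A_p$, $1<p<\infty$, then $w^s\in A_r$ for all $(r,s)$ close to $(p,1)$.
\end{enumerate}

Let $w\in A_p$. We call $(p_1,w_1)$ an \emph{outer pair} for $(p,w)$ if $1<p_1<\infty$, $w_1\in A_{p_1}$ and, for some $\tau\in(0,1)$,
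$$\frac1p=\frac{1-\tau}2+\frac\tau{p_1},\qquad w^{1/p}=w_1^{\tau/p_1}.$$
By (III), these equations define an outer pair when $\tau$ is close to $1$. The interpolation theorem of Stein and Weiss \cite{SW} gives
\begin{equation}\label{interp}
\|u\|_{M^p(w)}\leq\|u\|_\infty^{1-\tau}\|u\|_{M^{p_1}(w_1)}^\tau
\end{equation}
(cf. \cite[Proposition 2.2]{Sa}).

In the next definition $m$ may take values in a separable Hilbert space. The open ball with center $\xi$ and radius $r$ is $B(\xi,r)$.

\begin{definition}
Let $m$ be bounded and measurable. For $U\subset\R^n$ let $\osc(m,U)$ be the supremum of $|m(\xi)-m(\eta)|$ over the Lebesgue points $\xi,\eta$ of $m$ in $U$, and $0$ if there are none. For $\delta>0$ and $E\subset\R^n$, let $N(m,\delta,E)$ be the supremum of the integers $k\geq0$ for which there are $r>0$ and $\xi_1,\dots,\xi_k\in E$ with
\begin{equation}\label{config}
|\xi_i-\xi_j|>r\quad(i\neq j),\qquad \osc(m,B(\xi_j,r))>\delta\quad(1\leq j\leq k).
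\end{equation}
Put $N(m,\delta)=N(m,\delta,\R^n)$. We say that $m$ has \emph{finite width} if $N(m,\delta)<\infty$ for every $\delta>0$.
\end{definition}

For open $U$, $\osc(m,U)$ is the usual essential oscillation.

We fix a Whitney partition of $\R^n\setminus\{0\}$. Cover $\{1\leq|\xi|\leq2\}$ by finitely many open balls of radius $1/4$ centered in this set, and let $B_l$ be their closures. Choose smooth functions $\psi_l\geq0$ supported in $B_l$ such that $\sum_{k\in\Z}\sum_l\psi_l(2^{-k}\xi)=1$ for $\xi\neq0$. For $\nu=(k,l)$ put $\psi_\nu=\psi_l(2^{-k}\cdot)$ and $B_\nu=2^kB_l$. Then
\begin{equation}\label{whitney}
\diam B_\nu<\dist(B_\nu,0).
\end{equation}

\begin{lemma}\label{glue}
Let $w\in A_2$, $a\in\R^n$, and let $\{v_\nu\}$ be a uniformly bounded family of functions. Then
$$\Bigl\|\sum_\nu\psi_\nu(\cdot-a)v_\nu\Bigr\|_{M^2(w)}\leq C_0\sup_\nu\|v_\nu\|_{M^2(w)},$$
where $C_0\geq1$ depends only on $n$ and an upper bound for $[w]_{A_2}$.
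\end{lemma}

\begin{proof}
Multiplication by $e_a$ is an isometry of $L^2(w)$, so we may take $a=0$. Let $\tilde\psi_l\in C_c^\infty(\R^n\setminus\{0\})$ be equal to $1$ on $B_l$, and define $\tilde\psi_\nu$ by dilation. Put $v=\sum\psi_\nu v_\nu$. For $f\in L^2\cap L^2(w)$ and $g\in L^2\cap L^2(1/w)$,
\begin{align*}
\left|\int T_vf\cdot\bar g\,dx\right|
&=\left|\sum_\nu\int T_{v_\nu}T_{\psi_\nu}f\cdot\overline{T_{\tilde\psi_\nu}g}\,dx\right|\\
&\leq\sup_\nu\|v_\nu\|_{M^2(w)}
\Bigl(\sum_\nu\|T_{\psi_\nu}f\|_{2,w}^2\Bigr)^{1/2}
\Bigl(\sum_\nu\|T_{\tilde\psi_\nu}g\|_{2,1/w}^2\Bigr)^{1/2}.
\end{align*}
Now apply (I) to $w$ and to $1/w$.
\end{proof}

We define classes $\mathscr P_N$ of partitions of unity recursively. The only member of $\mathscr P_0$ is the trivial partition $\{1\}$. For $N\geq1$, $\mathscr P_N$ consists of the trivial partition and of all the families
\begin{equation}\label{rec}
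\{\psi_\nu(\cdot-a)\chi_{\nu,\mu}\}_{\nu,\mu},\qquad
a\in\R^n,\quad\{\chi_{\nu,\mu}\}_\mu\in\mathscr P_{N-1}\ \text{for each }\nu.
\end{equation}
Each partition consists of countably many non-negative smooth functions whose sum is $1$ off a countable set.

\begin{lemma}\label{uncond}
Let $1<p<\infty$, $w\in A_p$ and $\{\chi_\mu\}\in\mathscr P_N$. For all bounded families of numbers $c_\mu$,
$$\Bigl\|\sum_\mu c_\mu\chi_\mu\Bigr\|_{M^p(w)}\leq C(n,p,w,N)\sup_\mu|c_\mu|.$$
\end{lemma}

\begin{proof}
For $p=2$, Lemma \ref{glue} and induction give the estimate with the constant $C_0^N$. The general case follows from (II).
\end{proof}

\begin{proposition}\label{partition}
Let $E\subset\R^n$ be closed and suppose that $N(m,\delta,E)\leq N<\infty$. Then there is $\{\chi_\mu\}\in\mathscr P_N$ such that
$$\osc(m,E\cap\{\chi_\mu\neq0\})\leq\delta\qquad\text{for every }\mu.$$
\end{proposition}

\begin{proof}
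If $\osc(m,\R^n)\leq\delta$, the trivial partition will do. Otherwise
$$\rho(\xi)=\sup\{r\geq0:\osc(m,B(\xi,r))\leq\delta\}$$
is finite, and $|\rho(\xi)-\rho(\eta)|\leq|\xi-\eta|$. The second condition in \eqref{config} says exactly that $\rho(\xi_j)<r$.

We argue by induction on $N$. There is nothing to prove if $E$ is empty, which is the case when $N=0$. Let $N\geq1$ and $E\neq\emptyset$. For every $r$, the set $\{\xi\in E:\rho(\xi)<r\}$ is bounded, since it contains at most $N$ points with mutual distances greater than $r$. Hence $\rho$ attains its minimum on $E$ at some point $a$. Put $E_\nu=E\cap(a+B_\nu)$. We claim that
\begin{equation}\label{alt}
\osc(m,E_\nu)\leq\delta\qquad\text{or}\qquad N(m,\delta,E_\nu)\leq N-1.
\end{equation}

Suppose that $\osc(m,E_\nu)>\delta$. By \eqref{whitney} we can choose $r_0$ with $\diam B_\nu<r_0<\dist(B_\nu,0)$. If $\xi\in E_\nu$, then $E_\nu\subset B(\xi,r_0)$, and so $\rho(\xi)<r_0$. Let $\xi_1,\dots,\xi_k\in E_\nu$, $k\geq1$, satisfy \eqref{config} with some $r$. They also satisfy it with $\min(r,r_0)$, so we may assume that $r\leq r_0$. Then $|a-\xi_j|>r$ for all $j$, and $\rho(a)\leq\rho(\xi_1)<r$. Thus $a,\xi_1,\dots,\xi_k$ satisfy \eqref{config} in $E$, and $k+1\leq N$. This proves \eqref{alt}.

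In the first case of \eqref{alt} let $\{\chi_{\nu,\mu}\}_\mu$ be trivial. In the second case let it be the partition given by the induction hypothesis for $E_\nu$. Then \eqref{rec} has the required property.
\end{proof}

Taking $E=\R^n$, we see that a function of finite width has the following property, with $N_\delta=N(m,\delta)$.
\begin{enumerate}
\item[(P)] For every $\delta>0$ there are $N_\delta<\infty$ and $\{\chi_\mu\}\in\mathscr P_{N_\delta}$ such that $\osc(m,\{\chi_\mu\neq0\})\leq\delta$ for all $\mu$.
\end{enumerate}

\begin{theorem}\label{WL}
Let $1<p<\infty$ and $w\in A_p$. Suppose that $m\in L^\infty(\R^n)$ has the property {\rm(P)} and that $m\in M^{p_1}(w_1)$ for an outer pair $(p_1,w_1)$ for $(p,w)$. Then $F(m)\in M^p(w)$ for every $F$ holomorphic in a neighborhood of $\mathscr R(m)$, and $\sigma_{p,w}(m)=\mathscr R(m)$.
\end{theorem}

\begin{proof}
Choose $d>0$ so that the closed $d$-neighborhood of $\mathscr R(m)$ lies in the domain of $F$, and let $C_F$ be the maximum of $|F|$ there. Let $D\geq\|m\|_{M^{p_1}(w_1)}+\|m\|_\infty$, and fix $\delta\in(0,d)$ with
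\begin{equation}\label{delta}
\delta^{1-\tau}D^\tau\leq d/2.
\end{equation}
Take the partition given by (P) and discard the members which vanish identically. Let $c_\mu$ be the value of $m$ at a Lebesgue point in the open set $U_\mu=\{\chi_\mu\neq0\}$. Then $c_\mu\in\mathscr R(m)$, and $|m-c_\mu|\leq\delta$ a.e.\ on $U_\mu$. The Taylor coefficients $a_{k,\mu}$ of $F$ at $c_\mu$ satisfy $|a_{k,\mu}|\leq C_Fd^{-k}$. Define
$$R_k=\sum_\mu a_{k,\mu}(m-c_\mu)^k\chi_\mu.$$
Then $\|R_k\|_\infty\leq C_F(\delta/d)^k$, and $F(m)=\sum_{k\geq0}R_k$ in $L^\infty$. On the other hand,
$$R_k=\sum_{j=0}^k\binom kj m^j\sum_\mu a_{k,\mu}(-c_\mu)^{k-j}\chi_\mu.$$
By Lemma \ref{uncond}, with $C_\delta=C(n,p_1,w_1,N_\delta)$, we get
$$\|R_k\|_{M^{p_1}(w_1)}\leq C_\delta C_F(D/d)^k.$$
The constant $C_\delta$ may be very large, but it does not depend on $k$. From \eqref{interp} and \eqref{delta} it follows that $\|R_k\|_{M^p(w)}\leq C_\delta^\tau C_F2^{-k}$. The series $\sum T_{R_k}f$ converges to $T_{F(m)}f$ in $L^2$ for $f\in L^2$. Therefore
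\begin{equation}\label{bound}
\|F(m)\|_{M^p(w)}\leq2C_\delta^\tau C_F.
\end{equation}
The choice $F(\zeta)=(\zeta-z)^{-1}$, $z\notin\mathscr R(m)$, shows that $\sigma_{p,w}(m)\subset\mathscr R(m)$.

Conversely, let $z\in\mathscr R(m)$ and apply (P) with an arbitrary $\delta>0$. The set $\{|m-z|<\delta\}$ meets some $U_\mu$ in positive measure. Hence $|m-z|\leq2\delta$ a.e.\ on some ball $B(\xi_0,r)$. Fix a smooth $\varphi$, $0\leq\varphi\leq1$, supported in $B(0,1)$ and equal to $1$ on $B(0,1/2)$. Put $u=\varphi((\cdot-\xi_0)/r)$. The operator $T_u$ is dominated by the Hardy--Littlewood maximal operator, uniformly in $\xi_0$ and $r$. So \eqref{interp} gives
$$\|(m-z)u\|_{M^p(w)}\leq C\delta^{1-\tau}$$
with $C$ independent of $\delta$. If $f\neq0$ is a Schwartz function with $\hat f$ supported in $B(\xi_0,r/2)$, then $\|(T_m-z)f\|_{p,w}\leq C\delta^{1-\tau}\|f\|_{p,w}$. Thus $z\in\sigma_{p,w}(m)$.
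\end{proof}

\begin{remark}
Theorem \ref{WL} contains Theorem B. Indeed, let $m$ be continuous on $\R^n\setminus\{0\}$ and $m(2\xi)=m(\xi)$. Then the points in \eqref{config} lie in $B(0,Cr)$ with $C=C(m,\delta)$, and so $m$ has finite width.
\end{remark}

\section{Oscillation of Fourier multipliers of weighted weak type $(1,1)$}

In this section $m$ is a bounded measurable function with values in a separable Hilbert space $\mathscr H$, and $T_m$ takes scalar functions to $\mathscr H$-valued ones. Let $M$ be the uncentered Hardy--Littlewood maximal operator over balls.

\begin{definition}
Let $0<\theta<1$. We say that $m$ satisfies $(W_\theta)$ with constant $A$ if $\|m\|_\infty\leq A$ and \eqref{weak} holds for all the weights $w=(M1_E)^\theta$, $0<|E|<\infty$.
\end{definition}

By a theorem of Coifman and Rochberg \cite{CR}, $[(M1_E)^\theta]_{A_1}\leq C_n/(1-\theta)$. So weighted weak type $(1,1)$ implies $(W_\theta)$ for every $\theta$. The condition $(W_\theta)$ and its constant are unchanged when $m$ is replaced by $m(t\,\cdot)$, $t>0$.

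In this section we assume $(W_\theta)$ with constant $A$, and we put $s=2/\theta$. The constants $C$, $c$ depend only on $n$ and $\theta$. Let $S$ be a cube of side length at least $1$. We call $f$ \emph{admissible} for $S$ if $f$ is bounded, supported in $S$, and
$$\int_{B(y,1)}|f(x)|\,dx\leq1\qquad\text{for all }y\in\R^n.$$
Such an $f$ may be as concentrated as we like inside each unit ball.

\begin{lemma}\label{far}
Let $f$ be admissible for $S$ and let $\Omega=\{x\in S:\dist(x,\supp f)\geq2\}$. Then
$$\|T_mf\|_{L^{s'}(\Omega)}\leq CA|S|^{1/s'}.$$
\end{lemma}

\begin{proof}
Let $E=\{x\in\Omega:|T_mf(x)|>\lambda\}$ and suppose that $|E|>0$. Put $w=(M1_E)^\theta$, so that $w=1$ a.e.\ on $E$.

Let $x\in\supp f$ and $|y-x|<1$. A ball which contains $x$ and meets $E$ has radius at least $1$, so its double contains $y$. Thus $w(x)\leq2^nw(y)$. We average over $y$, and then use Fubini's theorem and Kolmogorov's inequality for $M$, to obtain
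$$\int|f|w\,dx\leq C\int w(y)\int_{B(y,1)}|f(x)|\,dx\,dy
\leq C\int_{3S}w\,dy\leq C|S|^{1-\theta}|E|^\theta.$$
Now \eqref{weak} gives $\lambda|E|\leq CA|S|^{1-\theta}|E|^\theta$. Therefore
$$|E|\leq|S|\min\bigl(1,(CA/\lambda)^{1/(1-\theta)}\bigr).$$
Since $s'<1/(1-\theta)$, integration in $\lambda$ completes the proof.
\end{proof}

The separation from the support of $f$ can be removed by subtracting a Lipschitz function from $m$.

\begin{lemma}\label{tail}
There is $\Phi\in L^1(\R^n)$ with $\nabla\Phi\in L^1$, depending only on $n$, such that $m^\sharp=m-m*\Phi$ satisfies
$$\|T_{m^\sharp}f\|_{L^{s'}(S)}\leq CA|S|^{1/s'}$$
whenever $f$ is admissible for $S$.
\end{lemma}

\begin{proof}
Let $\alpha,\beta:\R\to[0,1]$ be non-zero smooth functions of period $1$, supported in $[0,1/4]+\Z$ and $[1/2,3/4]+\Z$, respectively. For $t\in[0,1]$ and $|\zeta|\leq1/8$ put
$$a(x)=\alpha(x\cdot\zeta+t),\qquad b(x)=\beta(x\cdot\zeta+t).$$
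The supports of $a$ and $b$ are at distance at least $2$, and $af$ is admissible. By Lemma \ref{far},
\begin{equation}\label{ab}
\|b\,T_m(af)\|_{L^{s'}(S)}\leq CA|S|^{1/s'}.
\end{equation}
Expanding $\alpha$ and $\beta$ in their absolutely convergent Fourier series, we have, in $L^2$,
$$\int_0^1b\,T_m(af)\,dt=\sum_{l\in\Z}\gamma_l\,e_{-l\zeta}T_m(e_{l\zeta}f)
=\sum_{l\in\Z}\gamma_lT_{m(\cdot+l\zeta)}f,$$
where $\gamma_l=\hat\alpha(l)\hat\beta(-l)$. Note that $\gamma_0>0$ and $\sum|\gamma_l|<\infty$.

Let $h$ be a smooth even probability density supported in $\{|\zeta|\leq1/8\}$, and write $h_l=|l|^{-n}h(\cdot/l)$. Integrating the last identity against $h(\zeta)\,d\zeta$, we obtain $\gamma_0T_{m-m*\Phi}f$, where
$$\Phi=-\gamma_0^{-1}\sum_{l\neq0}\gamma_lh_l.$$
Both $\Phi$ and $\nabla\Phi$ are integrable. The estimate follows from \eqref{ab} and Minkowski's inequality.
\end{proof}

We also need a form of the lower bound of Salem and Zygmund \cite{SZ} for random trigonometric polynomials. Its proof is given in Section 6. Let $z_1,z_2,\dots$ be independent complex random variables whose real and imaginary parts are independent standard Gaussians.

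\begin{lemma}\label{SZ}
Let $\eta_1,\dots,\eta_k\in\R^n$ satisfy $|\eta_i-\eta_j|\geq1$ for $i\neq j$. For every translate $Q$ of $[0,1]^n$,
$$\E\sup_{x\in Q}\Bigl|\sum_{j=1}^kz_je_{\eta_j}(x)\Bigr|\geq c\sqrt{k\log k}.$$
\end{lemma}

We can now prove the structure theorem.

\begin{theorem}\label{structure}
If $m$ satisfies $(W_\theta)$ with constant $A$, then $m$ has finite width, and
$$N(m,\delta)\leq\exp(CA^2\delta^{-2}),\qquad\delta>0.$$
\end{theorem}

\begin{proof}
We may assume that $\delta<2A$, since otherwise $N(m,\delta)=0$. Let $C_1=1+\|\nabla\Phi\|_1$, so that $m*\Phi$ is Lipschitz with constant $C_1A$. Suppose that $N\geq1$ points satisfy \eqref{config}. By dilating $m$ we may arrange that
$$r=\delta/(4C_1A)\leq1/2.$$
Choose among them a maximal family $\xi_1,\dots,\xi_k$ with mutual distances at least $2$. Comparison of volumes gives
\begin{equation}\label{Nk}
N\leq(5/r)^nk.
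\end{equation}

The oscillation of $m*\Phi$ on $B(\xi_j,r)$ is at most $\delta/2$, so that of $m^\sharp$ exceeds $\delta/2$. Hence $m^\sharp$ has a Lebesgue point $\eta_j\in B(\xi_j,r)$ with $|m^\sharp(\eta_j)|>\delta/4$. We have $|\eta_i-\eta_j|\geq1$ for $i\neq j$. Put $v_j=m^\sharp(\eta_j)/|m^\sharp(\eta_j)|^2$. Then
$$\langle v_j,m^\sharp(\eta_j)\rangle_{\mathscr H}=1,\qquad|v_j|\leq4/\delta.$$

Let $R$ be a positive even integer, and divide $S=[-R,R]^n$ into unit cubes $Q$. Let $T^*$ be the adjoint of $T_{m^\sharp}$. If $g$ is a smooth $\mathscr H$-valued function supported in $S$, then $T^*g$ is the continuous function with Fourier transform $\langle\hat g,m^\sharp\rangle_{\mathscr H}$. By Lemma \ref{tail}, for admissible $f$,
$$\left|\int f\,\overline{T^*g}\,dx\right|\leq CA|S|^{1/s'}\|g\|_s.$$
Every bounded $f$ supported in $S$ with $\int_Q|f|\leq3^{-n}$ for each $Q$ is admissible. The supremum over these $f$ gives
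\begin{equation}\label{dual}
\sum_{Q\subset S}\sup_Q|T^*g|\leq CA|S|^{1/s'}\|g\|_s.
\end{equation}

Fix $\varphi\in C_c^\infty((-1,1)^n)$ with $0\leq\varphi\leq1$ and $\varphi=1$ on $[-1/2,1/2]^n$. We apply \eqref{dual} to
$$g(x)=\varphi(x/R)\sum_{j=1}^kz_je_{\eta_j}(x)v_j.$$
By the equivalence of Gaussian moments in a Hilbert space,
\begin{equation}\label{moment}
\E\|g\|_s\leq\left(\int_S\E|g(x)|^s\,dx\right)^{1/s}\leq C|S|^{1/s}\sqrt k/\delta.
\end{equation}
Also,
$$T^*g(x)=\sum_{j=1}^kz_je_{\eta_j}(x)\int\langle v_j,m^\sharp(\eta_j+\zeta/R)\rangle_{\mathscr H}\,\hat\varphi(\zeta)e_\zeta(x/R)\,d\zeta.$$
For every $x$, the $j$th integral differs from $\varphi(x/R)$ by at most
$$\epsilon_R=\frac4\delta\max_j\int|m^\sharp(\eta_j+\zeta/R)-m^\sharp(\eta_j)|\,|\hat\varphi(\zeta)|\,d\zeta.$$
Since $m^\sharp$ is bounded and the $\eta_j$ are Lebesgue points, $\epsilon_R\to0$ as $R\to\infty$. By Lemma \ref{SZ}, each of the $R^n$ cubes $Q$ in $[-R/2,R/2]^n$ satisfies
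$$\E\sup_Q|T^*g|\geq c\sqrt{k\log k}-2k\epsilon_R.$$
We take expectations in \eqref{dual}, use \eqref{moment}, divide by $R^n$ and let $R\to\infty$. The result is
$$c\sqrt{k\log k}\leq CA\sqrt k/\delta.$$
Thus $\log k\leq CA^2\delta^{-2}$. Since $A/\delta>1/2$, the factor $(5/r)^n$ in \eqref{Nk} is also at most $\exp(CA^2\delta^{-2})$, and the theorem follows.
\end{proof}

\begin{corollary}
If $m$ satisfies $(W_\theta)$, there is a countable set $Z$ such that $m$ agrees a.e.\ with a continuous function on $\R^n\setminus Z$.
\end{corollary}

\begin{proof}
Let $Z_\delta$ be the set of $\xi$ with $\osc(m,B(\xi,r))>\delta$ for all $r>0$. Each finite subset of $Z_\delta$ satisfies \eqref{config} for small $r$, so $Z_\delta$ has at most $N(m,\delta)$ points. Put $Z=\bigcup_jZ_{1/j}$. At each point outside $Z$, $m$ has a limit along its Lebesgue set, and this limit is the required function.
\end{proof}

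\section{Spectra of Fourier multipliers and Littlewood--Paley inequalities}

Fix $\Psi\in C_c^\infty(\R^n\setminus\{0\})$ with $\Psi=1$ on $\{1/2\leq|\xi|\leq3\}$, and write $m_k=m\,\Psi(2^{-k}\cdot)$. Combining Sections 2 and 3, we obtain our main result.

\begin{theorem}\label{main}
Let $m\in L^\infty(\R^n)$. Suppose that one of the following holds.
\begin{enumerate}
\item $T_m$ is of weighted weak type $(1,1)$, with the function $\Gamma$.
\item The operators $T_{m_k}$, $k\in\Z$, are of weighted weak type $(1,1)$, with a common function $\Gamma$.
\end{enumerate}
Let $1<p<\infty$ and $w\in A_p$. Then $\sigma_{p,w}(m)=\mathscr R(m)$, and $F(m)\in M^p(w)$ for every $F$ holomorphic near $\mathscr R(m)$. If $0<c_0\leq|m|\leq c_1$ a.e., then
$$\|1/m\|_{M^p(w)}\leq C(n,p,w,\Gamma,c_0,c_1).$$
\end{theorem}

\begin{proof}
Assume (1). By (II), $m\in M^{p_1}(w_1)$ for every outer pair. By Theorem \ref{structure} with $\theta=1/2$ and Proposition \ref{partition}, $m$ has the property (P). So Theorem \ref{WL} applies.

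Assume (2). For $\nu=(k,l)$ we have $m=m_k$ in a neighborhood of $B_\nu$, so that $m=\sum_{k,l}\psi_{(k,l)}m_k$. By (II), the norms $\|m_k\|_{M^2(v)}$ are bounded in terms of $[v]_{A_2}$. Lemma \ref{glue} and (II) then show that $m\in M^{p_1}(w_1)$ for every outer pair. By Theorem \ref{structure}, $N=\sup_kN(m_k,\delta)$ is finite. For $\nu=(k,l)$, let $\{\chi_{\nu,\mu}\}_\mu\in\mathscr P_N$ be the partition which Proposition \ref{partition} gives for $m_k$ and $E=\R^n$. Then $\{\psi_\nu\chi_{\nu,\mu}\}\in\mathscr P_{N+1}$ is as required in (P). So Theorem \ref{WL} applies again.

For the last assertion use \eqref{bound} with $F(\zeta)=1/\zeta$, $d=c_0/2$ and $C_F\leq2/c_0$. In both cases $D$, $\delta$ and an upper bound for $N_\delta$ can be chosen, in this order, in terms of the stated quantities.
\end{proof}

The alternative (2) admits symbols with infinitely many jumps of a fixed size, for example any bounded function on the line which is constant on each interval $\pm[2^k,2^{k+1})$.

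In the unweighted spaces a single value of $\theta$ is enough.

\begin{theorem}\label{main2}
Suppose that $m\in L^\infty(\R^n)$ satisfies $(W_\theta)$ for some $\theta\in(0,1)$. Then, for $1<p<\infty$, we have $\sigma_p(m)=\mathscr R(m)$, and $F(m)\in M^p$ for every $F$ holomorphic near $\mathscr R(m)$.
\end{theorem}

\begin{proof}
If $E=B(0,R)$, then $1_E\leq(M1_E)^\theta\leq1$. Letting $R\to\infty$ in \eqref{weak}, we see that $T_m$ is of weak type $(1,1)$ for Lebesgue measure. By the Marcinkiewicz interpolation theorem and duality, $m\in M^{p_1}$ for all $p_1\in(1,\infty)$. Now apply Theorem \ref{structure}, Proposition \ref{partition} and Theorem \ref{WL} with $w=w_1=1$.
\end{proof}

\begin{corollary}\label{hormander}
Let $m\in L^\infty(\R^n)$. Suppose that the kernel of $T_m$ satisfies \eqref{Hr} for some $r\in(1,\infty)$, or that $T_m$ satisfies \eqref{sparse} for some $s\in[1,\infty)$. Then $\sigma_p(m)=\mathscr R(m)$ for all $p\in(1,\infty)$.
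\end{corollary}

\begin{proof}
Since \eqref{sparse} persists when $s$ is increased, Theorem C applies in both cases with some $s\in(1,\infty)$. If $w=(M1_E)^{1/(2s)}$, then $[w^s]_{A_1}\leq C_n$. So $m$ satisfies $(W_\theta)$ with $\theta=1/(2s)$.
\end{proof}

Next let $m$ take values in $\mathscr H$. Then $g_m(f)=|T_mf|_{\mathscr H}$ is a general square function of convolution type. For $\mathscr H=\ell^2$ it is $(\sum_j|T_{m^{(j)}}f|^2)^{1/2}$, and no relation between the components $m^{(j)}$ is assumed.

\begin{theorem}\label{LP}
Let $m\in L^\infty(\R^n;\mathscr H)$ and let $T_m$ be of weighted weak type $(1,1)$. If $\|f\|_2\leq C\|g_m(f)\|_2$ for $f\in L^2$, then for all $p\in(1,\infty)$ and $w\in A_p$,
$$\|g_m(f)\|_{p,w}\simeq\|f\|_{p,w},\qquad f\in L^2\cap L^p(w).$$
\end{theorem}

\begin{proof}
The upper bounds follow from (II). Put $u=|m|_{\mathscr H}^2$; by the hypothesis, $0\notin\mathscr R(u)$. We have
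$$\int T_uf\cdot\bar h\,dx=\int\langle T_mf,T_mh\rangle_{\mathscr H}\,dx.$$
Applying the upper bound in $L^{p'}(w^{1-p'})$ to $h$, we get
$$\|T_uf\|_{p,w}\leq C\|g_m(f)\|_{p,w}\leq C\|f\|_{p,w}$$
for all $p$ and $w\in A_p$. On every ball, $\osc(u,B)\leq2\|m\|_\infty\osc(m,B)$. So $u$ has finite width by Theorem \ref{structure}, and $1/u\in M^p(w)$ by Theorem \ref{WL}. Thus $\|f\|_{p,w}\leq C\|T_uf\|_{p,w}\leq C\|g_m(f)\|_{p,w}$.
\end{proof}

\begin{remark}
We do not know whether $T_{1/m}$ in Theorem \ref{main}(1) is again of weak type $(1,1)$. Nor do we know whether the spectrum is natural under the weaker assumption that $m\in M^p(w)$ for all $p\in(1,\infty)$ and $w\in A_p$. That assumption does not imply finite width, as the step functions mentioned after Theorem \ref{main} show.
\end{remark}

\section{A singular integral whose spectrum depends on $p$}

We show that Corollary \ref{hormander} fails for $r=1$. The mechanism is the exponential growth of products in independent variables, which also underlies Theorem A. Here it has to be realized by a kernel obeying the Calder\'on--Zygmund size condition.

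\begin{theorem}\label{example}
There is a real $m\in C^\infty(\R^n)$, $|m|\leq1$, such that the kernel $K$ of $T_m$ satisfies
\begin{equation}\label{CZ}
|K(x)|\leq|x|^{-n},\qquad\int_{|x|>2|y|}|K(x-y)-K(x)|\,dx\leq3,
\end{equation}
and $\sigma_p(m)\not\subset\R$ for every $p\in(1,\infty)$, $p\neq2$.
\end{theorem}

By \eqref{CZ} and \cite{H}, $T_m$ is of weak type $(1,1)$ for Lebesgue measure and bounded on $L^p$, $1<p<\infty$.

\begin{proof}
Fix $k\geq1$. Choose $\omega_1,\dots,\omega_k\in\R^n$ linearly independent over the rationals, and write $\omega(l)=\sum l_j\omega_j$ for $l\in\Z^k$. Let $F_L$ be the Fej\'er kernel of period $1$, with Fourier coefficients $(1-|j|/L)_+$. The trigonometric polynomial
$$\Pi(x)=\frac1k\sum_{j=1}^k\prod_{i\neq j}F_L(x\cdot\omega_i)$$
is non-negative, and it has real coefficients and constant term $1$. For $l\in\{-1,0,1\}^k$ let $\nu(l)$ be the number of zero coordinates of $l$. The coefficient of $e_{\omega(l)}$ in $\Pi$ is $k^{-1}\nu(l)(1-1/L)^{k-\nu(l)}$.

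Let $\phi\geq0$ be an even Schwartz function with $\hat\phi(0)=1$ and $\supp\hat\phi\subset B(0,1)$. Write $\phi_t=t^{-n}\phi(\cdot/t)$ and define
$$\kappa_k=\Pi\cdot\frac1J\sum_{j=1}^J\phi_{2^jR}.$$
We take $R$ so large that the points $\omega(l)$, $\max|l_j|\leq L$, are more than $1/R$ apart. At these points $\hat\kappa_k$ equals the corresponding coefficient of $\Pi$. In particular $\|\kappa_k\|_1=\hat\kappa_k(0)=1$. The function $\hat\kappa_k$ is real, smooth and compactly supported. If $L$ has been chosen large enough, then
\begin{equation}\label{coef}
|k\hat\kappa_k(\omega(l))-\nu(l)|\leq4^{-k},\qquad l\in\{-1,0,1\}^k.
\end{equation}
Since $\sum_j\phi_{2^jR}(x)\leq C|x|^{-n}$, we can then choose $J$ so that $\kappa_k(x)\leq2^{-k}|x|^{-n}$.

Take $\xi_k$ with $0\notin\xi_k+\supp\hat\kappa_k$, and put $G_k=e_{\xi_k}\kappa_k$. The function
$$h_k(y)=\int_{|x|>2|y|}|G_k(x-y)-G_k(x)|\,dx$$
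is at most $2$, and it tends to $0$ as $|y|\to0$ and as $|y|\to\infty$. Let $K_k(x)=t_k^nG_k(t_kx)$, where the $t_k$ increase so fast that
\begin{enumerate}
\item[(a)] the sets $\{y:h_k(t_ky)>2^{-k}\}$ are pairwise disjoint;
\item[(b)] the supports of the $\hat K_k$ are pairwise disjoint, and the $k$th lies in $\{|\xi|>k\}$.
\end{enumerate}
Put $m=\sum_k\hat K_k$ and $K=\sum_kK_k$. By (b), $m$ is real and smooth, and $|m|\leq1$. Since $|K_k(x)|\leq2^{-k}|x|^{-n}$, the first estimate in \eqref{CZ} holds, and $T_mf=K*f$ off the support of $f$. The second estimate follows from (a), which gives $\sum_kh_k(t_ky)\leq2+\sum_k2^{-k}$.

Now let $p\neq2$. For small real $a$,
\begin{align*}
\int_0^1|1+a\cos2\pi t|^p\,dt&=1+\tfrac14p(p-1)a^2+O(|a|^3),\\
\int_0^1|1+ia\cos2\pi t|^p\,dt&=1+\tfrac14pa^2+O(|a|^3).
\end{align*}
Take $b=a$ if $p<2$ and $b=-ia$ if $p>2$, with $a\in(0,1)$ small. Then
$$\lambda=\frac{\|1+ib\cos2\pi t\|_{L^p(0,1)}}{\|1+b\cos2\pi t\|_{L^p(0,1)}}>1.$$

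For a trigonometric polynomial $f$ on $\R^n$, let $\|f\|_{B^p}^p$ be the limit of the averages of $|f|^p$ over large balls. A theorem of de Leeuw \cite{dL} states that, for continuous $u\in M^p$,
\begin{equation}\label{dL}
\Bigl\|\sum u(\eta)c_\eta e_\eta\Bigr\|_{B^p}\leq\|u\|_{M^p}\Bigl\|\sum c_\eta e_\eta\Bigr\|_{B^p}.
\end{equation}
We apply this to $u=e^{-i\pi km/2}$ and
$$f_b(x)=e_{t_k\xi_k}(x)\prod_{j=1}^k\bigl(1+b\cos(2\pi t_kx\cdot\omega_j)\bigr).$$
By Weyl's equidistribution theorem, $\|f_b\|_{B^p}=\|1+b\cos2\pi t\|_{L^p(0,1)}^k\geq1$, and $\|f_{ib}\|_{B^p}=\lambda^k\|f_b\|_{B^p}$.

The frequencies of $f_b$ are $t_k(\xi_k+\omega(l))$, $l\in\{-1,0,1\}^k$. When choosing $\xi_k$ and $t_k$ we may also require that they be non-zero and lie outside the supports of the $\hat K_j$, $j\neq k$. Then $m$ takes the value $\hat\kappa_k(\omega(l))$ there. By \eqref{coef}, $u$ differs there from $(-i)^{\nu(l)}=(-i)^ki^{k-\nu(l)}$ by at most $2\cdot4^{-k}$. The absolute values of the coefficients of $f_b$ have sum at most $2^k$. Hence the polynomial on the left of \eqref{dL} differs from $(-i)^kf_{ib}$ by at most $1$ at every point. It follows that
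$$\|e^{-i\pi km/2}\|_{M^p}\geq\lambda^k-1,\qquad k\geq1.$$
So the operator $\exp(-i\pi T_m/2)$ on $L^p$ has spectral radius at least $\lambda>1$. By the spectral mapping theorem, $\sigma_p(m)$ is not real.
\end{proof}

\section{Proof of Lemma \ref{SZ}}

Put $P=\sum_jz_je_{\eta_j}$ and $D=k^{-1}\sum_je_{\eta_j}$. Choose a Schwartz function $h\geq0$ such that $h\geq1$ on $[-1,1]^n$ and $\supp\hat h\subset B(0,1)$. The separation of the $\eta_j$ gives
$$\int_{[-1,1]^n}|D|^2\,dx\leq\int|D|^2h\,dx=\hat h(0)/k.$$
Hence the set $Z=\{x\in[-1,1]^n:|D(x)|>1/2\}$ has measure at most $C_2/k$, where $C_2=4\hat h(0)$.

Choose points $x_1,x_2,\dots$ in $Q$ successively, with $x_j\notin x_i+Z$ for $i<j$. Since $|Q|=1$, we obtain $J\geq k/C_2$ points in this way. The variables $X_j=\operatorname{Re}P(x_j)$ are jointly Gaussian and centered, and for $i<j$,
$$\E|X_j-X_i|^2=\sum_{l=1}^k|e_{\eta_l}(x_j)-e_{\eta_l}(x_i)|^2
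=2k\bigl(1-\operatorname{Re}D(x_j-x_i)\bigr)\geq k.$$
Sudakov's inequality (see \cite[Section 3.3]{LT}) states that $\E\max_jX_j\geq c\epsilon\sqrt{\log J}$ for a centered Gaussian vector whose coordinates are at least $\epsilon$ apart in $L^2$. Therefore
$$\E\sup_Q|P|\geq c\sqrt{k\log J}.$$
If $k\geq C_2^2$, then $\log J\geq\frac12\log k$, which proves the lemma. For $k<C_2^2$ it suffices to note that $\E|P(x)|\geq\sqrt k$ for every $x$.

\end{document}
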